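\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=\textit{\roman*)},ref=\textit{\roman*)}}
\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cG}{\mathcal G}\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
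\newcommand{\fz}{\mathfrak z}
\newcommand{\el}{_{\mathrm{el}}}
\newcommand{\XS}{\widetilde X}\newcommand{\YS}{\widetilde Y}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}

\title{Valuation cones of reductive group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Knop and Krötz that the
valuation cone of a reductive group action over a field $k$ of
characteristic zero is a Weyl chamber of a restricted root system. The
proof uses no embedding theory. It also does not presuppose the theorem
of Brion and Knop for algebraically closed fields, which it reproves on
the way. The main point is that the vertices of a certain weight
polytope are extremal weights. A short proof of the Local Structure
Theorem over $k$ is included.
\end{abstract}

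\maketitle
\tableofcontents

\section{Introduction}

Consider a connected reductive group $G$ and a $G$-variety $X$, both
defined over a field $k$ of characteristic zero, such that $X(k)$ is
Zariski dense. Knop and Krötz \cite{KK} extended the Tits index from
$G$ to $X$. Our aim is a short proof of the theorem on which this
extension rests, namely that $X$ has a restricted root system.

Write $K$ for an algebraic closure of $k$ and $P=MAN$ for a minimal
parabolic $k$-subgroup. The $G$-invariant valuations of $K(X)$ which
are trivial on $K(X)^{AN}$ form a cone $\cZ_k$ in a rational vector
space $\cN_k$. The theorem says that
\begin{itemize}[noitemsep]
\item $\cZ_k$ is a fundamental domain for a finite reflection group
  $W_k$,
\item $W_k$ is obtained by restriction from the corresponding group
  $W_K$ over $K$, and
\item the non-zero restrictions of the spherical roots over $K$ are
  the simple roots of an integral root system with Weyl group $W_k$.
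\end{itemize}
The precise statement is Theorem~\ref{thm:main}. It comprises
Theorems 9.6 and 10.14 of \cite{KK} in their full generality; in
particular, $X$ need not be spherical. We also reprove the main tool of
that paper, the Local Structure Theorem over $k$, which supplies the
other constituents of the index. We do not discuss the applications to
embeddings.

Over $K$, the theorem was found by Brion \cite{Brion} for spherical
varieties. Knop deduced the general case from it \cite{KnopIB} and then
gave a second proof \cite{KnopAB}, based on the momentum map and on the
closures of certain torus orbits, the flats, in equivariant embeddings.
A further proof \cite{KnopSR} uses the classification of spherical
varieties of rank one.

Over $k$, the proof in \cite{KK} takes the results of
\cite{KnopIB,KnopAB} as its input. It constructs flats defined over $k$
and follows them to the boundary divisors of suitable models of $X$.
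For real spherical spaces, Kuit and Sayag \cite{KS} gave another proof,
using limits of isotropy algebras, the polar decomposition, and a
computation on boundary degenerations. A related action of the
restricted Weyl group of $G$ on $P$-stable subvarieties is studied in
\cite{KZ}.

Our proof works inside the coordinate ring of an affine cone over $X$.
Besides the standard theory of reductive groups, it uses only two
results: Sumihiro's theorem on linearization and Kempf's theorem on
rational instability. Here is an outline.

In Section~\ref{sec:norms}, we use Kempf's theorem to turn any
$M$-module of $AN$-semiinvariants into a $P$-semiinvariant, which we
call a norm. The idea of applying Kempf's theorem is from \cite{KK}.
Norms give the Local Structure Theorem without induction
(Section~\ref{sec:LST}). In Section~\ref{sec:val}, we state the main
theorem and reduce it to affine varieties.

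In Section~\ref{sec:cross}, we recall the cross-section of the momentum
map and project it to a subvariety $Z\subseteq X$. The cross-section,
and the description of $W_K$ by its stabilizer, go back to Knop
\cite{KnopWM,KnopAB}; see also \cite[\S3]{Tim} and, over $k$, the proof
of \cite[Thm.~9.3]{KK}.

The main new step is in Section~\ref{sec:Weyl}. We restrict a simple
submodule of $K[X]$ to $Z$ and consider the convex hull of the weights
that survive. A tangent space computation shows that all of its
vertices are extremal weights (Proposition~\ref{prop:vertex}). This
replaces the study of flats at infinity and yields the theorem over
$K$.

In Section~\ref{sec:restricted}, norms are used again to descend to
$k$. They also show that $\cZ_k$ is a face of the cone of Galois
invariant elements of $\cZ_K$. From this we read off the root system in
Section~\ref{sec:roots}.

\section{Notation}\label{sec:notation}

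Put $\cG=\operatorname{Gal}(K|k)$. Varieties are absolutely
irreducible, and a $k$-variety $X$ is \emph{$k$-dense} if $X(k)$ is
Zariski dense. Groups act on functions by $(gf)(x)=f(g^{-1}x)$. A
semiinvariant $f$ is non-zero by convention, $\chi_f$ is its character,
and $X_f$ is the set where it does not vanish. Character groups are
denoted by $\Xi(\cdot)$ and Lie algebras by Fraktur letters.

We use the structure theory of \cite{BT,Borel}. The group $G$ is
$k$-dense. In $P=MAN$, the torus $A$ is maximal split, $M$ is connected
reductive anisotropic, and $N=R_uP$. Fix a maximal $k$-torus $T$ and a
Borel subgroup $B$ over $K$ with $A\subseteq T\subseteq B\subseteq P$.
Every construction over $k$ can also be carried out over $K$, with
$(B,1,T,R_uB)$ in place of $(P,M,A,N)$. The group $\cG$ acts linearly
on $\Xi(T)$ through a finite quotient by the \emph{$*$-action}: the
conjugate by $\gamma$ of a simple $G$-module of highest weight $\chi$
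has highest weight $\gamma*\chi$. The restriction
$\res:\Xi(T)\to\Xi(A)$ is invariant under this action.

The trace form $(\ ,\ )$ of a faithful $k$-representation identifies
$\fg^*$ with $\fg$. Thus we regard characters of $T$ as elements of
$\ft$, and $\Xi(T)\otimes\QQ$ has a scalar product which is invariant
under $N_G(T)$.

A parabolic $k$-subgroup $Q\supseteq P$ is always written $Q=LU$, with
$U=R_uQ$ and $L\supseteq MA$ a Levi subgroup. Then $\fq^\perp=\fu$. Let
$L\el$ be the closed subgroup generated by the unipotent elements of
$L(k)$. It is the normal subgroup generated by $N\cap L$, and
$L=MA\,L\el$. An $L$-action is \emph{elementary} if $L\el$ acts
trivially. Let $\fl^r$ be the set of $\xi\in\fl$ such that $\ad\xi$ is
invertible on $\fg/\fl$. Solving step by step along the central series
of $\fu$ shows that
\begin{equation}\label{eq:conj}
  U\times\fl^r\to\fl^r+\fu:(u,\xi)\mapsto\Ad(u)\xi
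  \quad\text{is an isomorphism.}
\end{equation}

A $G$-variety is \emph{locally $k$-linear} if each $k$-point has a
$G$-stable open neighborhood which embeds equivariantly into the
projective space of a representation, all over $k$. Sumihiro's theorem
\cite{Sumihiro} asserts that normal $G$-varieties have this property.
Finally, a \emph{fundamental domain} is a set which meets every orbit
exactly once.

\section{Norms}\label{sec:norms}

The anisotropy of $M$ enters through the following case of Kempf's
theorem.

\begin{theorem}[{\cite[Cor.~4.3]{Kempf}}]\label{thm:Kempf}
  Let $E$ be a finite-dimensional $M$-module over $k$ and let
  $\epsilon:E\to k$ be a non-zero linear form. Then
  $0\notin\overline{M\epsilon}$. Equivalently, $p(\epsilon)\ne0$ for
  some $d\ge1$ and some $p\in S^d(E)^M$.
\end{theorem}

Let $X$ be an affine $k$-dense $G$-variety. For $\mu\in\Xi(A)$, let
$k[X]^N_\mu$ be the $M$-module of $N$-invariant functions of weight
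$\mu$. Let $\hat\mu\in\Xi(T)\otimes\QQ$ be the element which restricts
to $\mu$ on $A$ and to $0$ on $T\cap M$.

\begin{definition}
  Let $E\subseteq k[X]^N_\mu$ be a finite-dimensional $M$-submodule. A
  \emph{norm of $E$ of degree $d\ge1$} is a non-zero function in the
  image of the multiplication map $S^d(E)^M\to k[X]$.
\end{definition}

A norm is a $P$-semiinvariant with character $d\hat\mu$, and it lies in
the ideal generated by $E$.

\begin{lemma}\label{lem:norm}
  Every $E\ne0$ as above has a norm. Every non-zero $P$-stable ideal
  $J\subseteq k[X]$ contains a $P$-semiinvariant.
\end{lemma}

\begin{proof}
  By $k$-density, evaluation at some $k$-point is a non-zero linear
  form on $E$. Apply Theorem~\ref{thm:Kempf} to it. Since $N$ is
  unipotent and $A$ is split, $J\cap k[X]^N_\mu\ne0$ for some $\mu$.
  So $J$ contains some $E\ne0$, and with it the norms of $E$.
\end{proof}

\section{The Local Structure Theorem}\label{sec:LST}

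The next theorem is \cite[Thm.~4.2]{KK}. It extends results of
\cite{BLV} over $K$ and of \cite{KKS} over the reals.

\begin{theorem}\label{thm:LST}
  Let $Y$ be a $G$-stable $k$-dense subvariety of a locally $k$-linear
  $G$-variety $X$. Then there are a parabolic $k$-subgroup $Q=LU$ and
  an $L$-stable affine $k$-subvariety $R\subseteq X$ such that
  \begin{enumerate}[noitemsep]
  \item the action map $U\times R\to X$ is an open embedding;
  \item $R\cap Y$ is a $k$-dense affine variety, on which the action of
    $L$ is elementary and has only closed orbits.
  \end{enumerate}
\end{theorem}

To prepare the proof, suppose that $X$ is affine and $Y$ is closed. If
$h\in k[Y]$ is a $P$-semiinvariant, the stabilizer $Q_h$ of the line
$Kh$ is the parabolic $k$-subgroup whose roots are the $\beta$ with
$(\beta,\chi_h)\ge0$. Since the $\chi_h$ are dominant, we have
$Q_{hh'}=Q_h\cap Q_{h'}$. So there is a smallest of these groups, say
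$Q=LU$. Call $h$ \emph{generic} if $Q_h=Q$. In that case
$\chi_h\in\fl^r$, and every product $hh'$ is generic as well. By
Lemma~\ref{lem:norm}, each non-zero $P$-stable ideal of $k[Y]$ contains
a generic semiinvariant.

Following \cite[Thm.~2.3]{KnopAB}, we attach to any $Q$-semiinvariant
$h$ on $X$ the $Q$-equivariant morphism
\begin{equation}\label{eq:mh}
  m_h:X_h\to\chi_h+\fu,\qquad
  (m_h(x),\eta)=\frac{(\eta h)(x)}{h(x)}\quad(\eta\in\fg).
\end{equation}
Its values lie in $\chi_h+\fu$ because $m_h(x)-\chi_h$ is orthogonal to
$\fq$.

\begin{proposition}\label{prop:slice}
  Let $f\in k[X]$ be a $P$-semiinvariant such that $f|_Y$ is non-zero
  and generic. Put $R=m_f^{-1}(\chi_f)$. Then $U\times R\to X_f$ is an
  isomorphism, and the action of $L$ on $R\cap Y$ is elementary.
\end{proposition}

\begin{proof}
  The first assertion follows from \eqref{eq:conj}. It implies
  $k[R\cap Y]=k[Y_f]^U$. Choose a cocharacter $\rho$ of $A\cap[L,L]$
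  with positive weights on $\fn\cap\fl$, and let
  $E\subseteq k[Y_f]^U$ be a non-zero finite-dimensional $L$-submodule.
  Its top weight space for $\rho$ is fixed by $N$, so it contains an
  $AN$-semiinvariant $h$. For large $r$ we have
  $f^rh\in k[Y]^N_\mu$, where $\mu=r\res\chi_f+\chi_h$. By
  Lemma~\ref{lem:norm}, a positive multiple of $\hat\mu$ is the
  character of a $P$-semiinvariant in $k[Y]$, hence a character of $Q$.
  Therefore $\mu$ vanishes on $\rho$. So does $\chi_f$, and hence so
  does $\chi_h$.

  Thus the top weight of $\rho$ on $E$ is $0$. The weights sum to zero
  since $\rho$ lies in $[L,L]$. Hence $\rho$ acts trivially on $E$, and
  then so does $\fn\cap\fl$. It follows that $L\el$ acts trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LST}]
  After shrinking $X$ around a $k$-point of $Y$, we may assume that $X$
  is locally closed in a projective space. Let $\YS\subseteq\XS$ be the
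  affine cones over the closures $\overline Y\subseteq\overline X$,
  with the action of $G\times\Gm$. Let $D\subsetneq\overline Y$ be the
  union of $\overline Y\setminus Y$ and of all $P$-orbits which are not
  of maximal dimension. Let $I\subseteq k[\XS]$ and $J\subseteq k[\YS]$
  be the ideals of the cones over $\overline X\setminus X$ and $D$,
  each including the vertex.

  The non-zero ideal $I|_{\YS}\cdot J$ contains a generic semiinvariant
  of $P\times\Gm$. By complete reducibility, it lifts to a
  semiinvariant $f\in I$, which is homogeneous of positive degree.
  Hence $X_f=\overline X_f$ is affine and $Y_f=\overline Y_f$ is closed
  in it. Apply Proposition~\ref{prop:slice} to the cones and divide by
  $\Gm$. This gives $X_f\cong U\times R$ and
  $Y_f\cong U\times(R\cap Y)$, with an elementary action on $R\cap Y$.
  In particular, $R\cap Y$ is affine and $k$-dense. Since
  $L=MA\,L\el$, the $P$-orbits in $Y_f$ are the sets $U\times Ly$. So
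  all $L$-orbits in $R\cap Y$ have the same dimension and are closed.
\end{proof}

\begin{remark}
  If $Y=X$ is the smooth locus of a $k$-dense variety, then $Q$, $R$,
  and $R/\!\!/A$ are the parabolic, the elementary kernel, and the
  anisotropic kernel of \cite{KK}. That a single well chosen
  semiinvariant suffices was noted for quasi-affine real spherical
  spaces in \cite[Rem.~3.2]{KS}.
\end{remark}

\section{Invariant valuations}\label{sec:val}

Let $X$ be a $k$-dense $G$-variety. Let $\Xi_k\subseteq\Xi(A)$ be the
group of characters of $AN$-semiinvariants in $K(X)$, and put
$\cN_k=\Hom(\Xi_k,\QQ)$. Valuations of $K(X)$ are $\QQ$-valued and
trivial on $K$.

\begin{definition}
  The \emph{valuation cone} $\cZ_k$ is the set of $G$-invariant
  valuations of $K(X)$ which are trivial on $K(X)^{AN}$.
\end{definition}

Each $v\in\cZ_k$ defines an element $\iota_k(v)\in\cN_k$ by
$\chi_f\mapsto v(f)$. We can now state the main theorem.

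\begin{theorem}\label{thm:main}
  Let $X$ be a $k$-dense $G$-variety.
  \begin{enumerate}
  \item\label{it:1} We have $\Xi_k=\res\Xi_K$, so that
    $\cN_k\subseteq\cN_K$. The maps $\iota_k$ and $\iota_K$ are
    injective. Regarding them as inclusions, we have
    $\cZ_k=\cZ_K\cap\cN_k$.
  \item\label{it:2} The set $\cZ_K$ is a polyhedral cone. The
    orthogonal reflections in its facets generate a finite group $W_K$
    which preserves $\Xi_K$ and has $\cZ_K$ as a fundamental domain.
  \item\label{it:3} The cone $\cZ_k$ is a fundamental domain for
    \[
      W_k:=\{w|_{\cN_k}\mid w\in W_K,\ w\cN_k=\cN_k\},
    \]
    and $W_k$ is generated by the reflections in the facets of $\cZ_k$.
  \item\label{it:4} Let $\Sigma_K\subseteq\Xi_K$ be the set of
    primitive outward normals to the facets of $\cZ_K$. Put
    \[
      \Sigma_k=(\res\Sigma_K)\setminus\{0\},\qquad
      \Phi_K=W_K\Sigma_K,\qquad \Phi_k=W_k\Sigma_k.
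    \]
    Then $\Phi_k$ is a reduced root system with simple roots
    $\Sigma_k$, Weyl group $W_k$, and antidominant chamber $\cZ_k$. Its
    coroots are integral on $\Xi_k$. Each element of $\Sigma_k$ is
    primitive or twice a primitive element of $\Xi_k$. Finally,
    $\Phi_k$ is the set of indivisible elements of
    $(\res\Phi_K)\setminus\{0\}$.
  \end{enumerate}
\end{theorem}

\begin{lemma}
  It suffices to prove Theorem~\ref{thm:main} for affine varieties.
\end{lemma}

\begin{proof}
  The theorem depends only on the function field. By Sumihiro's theorem
  for the smooth locus, we may assume that $X$ is closed in a
  projective space. Let $\XS$ be the affine cone, a $k$-dense
  $G\times\Gm$-variety, and let $s$ be a $B$-semiinvariant of degree
  one on it. Then $K(\XS)=K(X)(s)$ and
  $\Xi_k(\XS)=\Xi_k(X)\oplus\ZZ\res\chi_s$. For $v\in\cZ_k(X)$ and
  $c\in\QQ$, define a $\Gm$-invariant valuation of $K(\XS)$ by
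  \[
    v_c\Bigl(\sum a_is^i\Bigr)=\min_i\,(v(a_i)+ic)\qquad(a_i\in K(X)).
  \]
  The map $g\mapsto v(gs/s)$ is a homomorphism $G(K)\to\QQ$. Its image
  is finite, because a valuation takes only finitely many values on a
  finite-dimensional space. Hence it is zero, and $v_c$ is
  $G$-invariant. Thus $v_c\in\cZ_k(\XS)$ and
  $\iota_k(v_c)=(\iota_k(v),c)$. Conversely, elements of $\cZ_k(\XS)$
  restrict to elements of $\cZ_k(X)$.

  Now assume the theorem for $\XS$. Then $\iota_k$ is injective for
  $X$, and $\cZ_k(\XS)=\cZ_k(X)\times\QQ$. The same holds over $K$. So
  all roots of $\XS$ vanish on the line $0\times\QQ$, and both Weyl
  groups fix this line. Dividing by it gives the theorem for $X$.
\end{proof}

\emph{From now on, $X$ is affine.} Then every rational semiinvariant of
$AN$ or $B$ is a quotient of regular ones, as one sees by applying the
Lie--Kolchin theorem to its ideal of denominators.

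If $v$ is a $G$-invariant valuation, the subspaces $\{v\ge c\}$ and
$\{v>c\}$ of $K[X]$ are $G$-submodules. Hence $v$ is constant on the
non-zero elements of a simple submodule, it is determined by its values
on $B$-semiinvariants, and
\begin{equation}\label{eq:eta}
  v(\eta h)\ge v(h)\qquad(\eta\in\fg,\ h\in K[X]).
\end{equation}
Moreover, $v\in\cZ_K$ if and only if its value on a simple submodule
depends only on the highest weight. So $\cG$ acts on $\cZ_K$, and
$\iota_K$ is equivariant for the $*$-action on $\Xi_K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{it:1}]
  We have just seen that $\iota_K$ is injective. The highest weight
  vectors of the $M$-module $K[X]^N_\mu$ are the $B$-semiinvariants $h$
  with $\res\chi_h=\mu$. Therefore $\Xi_k=\res\Xi_K$. From
  $AN\subseteq B$ we get $\cZ_k\subseteq\cZ_K\cap\cN_k$, with $\iota_k$
  the restriction of $\iota_K$. Conversely, let $v\in\cZ_K\cap\cN_k$.
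  Then $v$ has the same value $c$ on all highest weight vectors of
  $K[X]^N_\mu$. So its submodule $\{v\ge c\}$ is everything and its
  submodule $\{v>c\}$ is zero. Hence $v$ is trivial on $K(X)^{AN}$.
\end{proof}

\section{The cross-section}\label{sec:cross}

Apply Proposition~\ref{prop:slice} to $Y=X$ and a generic $f$ which
vanishes on the singular locus. Thus $X_f\cong U\times R$ is smooth.
Let $\pi:T^*_X\to X$ be the cotangent bundle of the smooth locus. The
\emph{momentum map} is the $G$-equivariant morphism
\[
  m:T^*_X\to\fg,\qquad(m(d_xh),\eta)=(\eta h)(x).
\]
Define
\[
  V=\{\alpha\in T^*_{X_f}\mid m(\alpha)\in\fl^r\},\qquad
  Z=\overline{\pi(V)}\subseteq X.
\]

\begin{lemma}\label{lem:V}
  The set $V$ is a smooth irreducible $k$-dense $L$-variety, and
  \begin{equation}\label{eq:TV}
    T_\alpha V=(d_\alpha m)^{-1}(\fl)\qquad(\alpha\in V).
  \end{equation}
  The set $UZ$ is dense in $X$. The actions of $L$ on $R$, $V$, and $Z$
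  have the same kernel.
\end{lemma}

\begin{proof}
  We take inverse images in the sense of schemes. As $\fq=\fu^\perp$,
  the scheme $C=m^{-1}(\fq)\cap T^*_{X_f}$ is the conormal bundle of
  the $U$-orbits. Hence $C\cong U\times T^*_R$. Its open subset
  $C^r=C\cap m^{-1}(\fl^r+\fu)$ contains $d_x\log f$ by \eqref{eq:mh},
  and $C^r\cong U\times V$ by \eqref{eq:conj}. So $V\cong C^r/U$ is
  $L$-isomorphic over $k$ to a non-empty open subset of $T^*_R$. This
  proves the assertions on $V$. It also shows that the equivariant
  projection $\pi(V)\to R$ is dominant, which gives the rest.
\end{proof}

We carry out this construction over both fields and indicate the field
by a subscript. We choose $f_K$ to be a multiple of $f_k$. Then
$Q_K\subseteq Q_k$ and $L_K\subseteq L_k$.

\begin{lemma}\label{lem:compare}
  We have $Z_k=\overline{MZ_K}$.
\end{lemma}

\begin{proof}
  Since $\fl_K^r\subseteq\fl_k^r$, we have $V_K\subseteq V_k$. If
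  $\alpha\in V_K$, then $\fl_k=[\fl_k,m(\alpha)]+\fl_K$. By
  \eqref{eq:TV}, this gives $T_\alpha V_k=\fl_k\alpha+T_\alpha V_K$.
  Hence $L_kV_K$ is dense in $V_k$. Finally, $L_kV_K=MV_K$, because
  $(L_k)\el$ acts trivially on $V_k$ and $A$ preserves $V_K$.
\end{proof}

\section{The little Weyl group}\label{sec:Weyl}

In this section we work over $K$ and omit the subscript from $f$, $Q$,
$L$, $U$, $R$, $C$, $V$, and $Z$. Now $L\el=[L,L]$ acts trivially on
$R$ and $Z$. Hence $U$-invariant rational functions on $X$ are
$R_uB$-invariant. Also, with $\fz$ the center of $\fl$,
\begin{equation}\label{eq:mC}
  m(C)\subseteq([\fl,\fl]+\fu)^\perp=\fz+\fu.
\end{equation}
So the elements of $m(V)$ lie in $\fz\subseteq\ft$ and have centralizer
$\fl$.

The lattice $\Xi_K$ consists of the $T$-weights of $K(R)$, that is, of
the characters which are trivial on the kernel of the $T$-action on
$R$. By Lemma~\ref{lem:V}, we may replace $R$ by $Z$ here. Hence
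\[
  \cW=\{n\in N_G(T)\mid nZ=Z\}
\]
acts on $\Xi_K$ through a finite orthogonal group $W$. This will be the
group $W_K$.

\begin{lemma}\label{lem:W}
  Let $n\in N_G(T)$ and $(nf)|_Z\ne0$. Then $n\in\cW$.
\end{lemma}

\begin{proof}
  By assumption, $n^{-1}V\cap T^*_{X_f}$ is dense in $n^{-1}V$. Let
  $\alpha$ be one of its points. Then $m(\alpha)\in\ft$, so
  $\alpha\in C$, and $m(\alpha)\in\fz$ by \eqref{eq:mC}. The
  centralizer of $m(\alpha)$ contains $\fl$ and is conjugate to $\fl$,
  so it equals $\fl$. Thus $\alpha\in V$. It follows that
  $n^{-1}Z\subseteq Z$, and equality holds by dimension.
\end{proof}

For a finite-dimensional $G$-submodule $E\subseteq K[X]$, let
$\Omega(E)\subseteq\Xi_K$ be the set of $T$-weights of $E|_Z$. This set
is $W$-stable. We write $\Omega(h)$ if $E$ is generated by $h$. If $h$
is a $B$-semiinvariant, then $\chi_h\in\Omega(h)$, since $UZ$ is dense.

\begin{proposition}\label{prop:vertex}
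  Let $E\subseteq K[X]$ be a simple submodule and let $\mu$ be a vertex
  of the convex hull of $\Omega(E)$. Then $\mu$ is an extremal weight,
  i.e., an $N_G(T)$-conjugate of the highest weight of $E$.
\end{proposition}

\begin{proof}
  Choose $\alpha\in V$ such that the weight space $E_\mu$ does not
  vanish at $x=\pi(\alpha)$, and put $\xi=m(\alpha)$. Choose root
  vectors with $(e_\beta,e_{-\beta})=1$. Let $\Delta$ be the set of
  roots of $G$ which are not roots of $L$. We claim that
  \begin{equation}\label{eq:key}
    \sum_{\beta\in\Delta}
    \frac{(e_\beta h)(x)\,(e_{-\beta}h')(x)}{\beta(\xi)}=0
    \qquad\text{for all $h,h'\in K[X]$ with $h|_Z=0$.}
  \end{equation}
  Indeed, put
  $\eta=\sum_{\beta\in\Delta}\beta(\xi)^{-1}(e_{-\beta}h')(x)\,e_\beta$.
  Then $[\eta,\xi]+m(d_xh')\in\fl$. Regard $d_xh'$ as a vector tangent
  to the fiber of $\pi$ at $\alpha$. By \eqref{eq:TV}, the vector
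  $\eta\alpha+d_xh'$ is tangent to $V$. It therefore annihilates
  $h\circ\pi$. This means $(\eta h)(x)=0$, which is \eqref{eq:key}.

  Let $\epsilon\in E^*$ be evaluation at $x$ on $E_\mu$ and zero on the
  other weight spaces. It is a non-zero vector of weight $-\mu$. We
  show that
  \begin{equation}\label{eq:either}
    e_\theta\epsilon=0\quad\text{or}\quad e_{-\theta}\epsilon=0
    \qquad\text{for every root $\theta$ of $G$.}
  \end{equation}
  For roots of $L$ this is clear, since $[L,L]$ fixes $x$. Let
  $\theta\in\Delta$. Being a vertex, $\mu$ is not the midpoint of two
  distinct elements of $\Omega(E)$. So, changing the sign of $\theta$
  if necessary, we may assume $\mu-\theta\notin\Omega(E)$. Then
  \eqref{eq:key} applies to all $h\in E_{\mu-\theta}$ and
  $h'\in E_{\mu+\theta}$. The functions $e_\beta h$ and $e_{-\beta}h'$
  have the weights $\mu\pm(\beta-\theta)$. Unless $\beta=\theta$, one
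  of them therefore vanishes on $Z$. What remains of \eqref{eq:key} is
  $\epsilon(e_\theta h)\,\epsilon(e_{-\theta}h')=0$. As $h$ and $h'$
  are arbitrary, this proves \eqref{eq:either}.

  The stabilizer of the line $K\epsilon$ in $\fg$ contains $\ft$, and
  its roots form a closed set containing one of $\pm\theta$ for each
  $\theta$. Such a set contains a positive system
  \cite[Ch.~VI, \S1.7, Prop.~20]{Bourbaki}. Hence $\epsilon$ is a
  highest weight vector for some Borel subgroup containing $T$. Thus
  $-\mu$ is extremal for $E^*$, and $\mu$ is extremal for $E$.
\end{proof}

\begin{remark}
  Equation \eqref{eq:key} expresses that functions on $X$ Poisson
  commute on $T^*_X$. The passage from \eqref{eq:either} to a parabolic
  subalgebra is familiar from the theory of weight modules
  \cite{Fernando}. The proposition has the role which the existence of
  admissible points has in \cite{KS}.
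\end{remark}

For $\lambda\in\cN_K$ and $0\ne h\in K[X]$, put
\[
  v_\lambda(h)=\min\{\lambda(\mu)\mid\mu\in\Omega(h)\}.
\]
This defines a $G$-invariant valuation. In fact, the dominant action
map $G\times Z\to X$ embeds $K[X]$ into the domain $K[G]\otimes K[Z]$.
Grade this domain by giving $K[G]\otimes K[Z]_\mu$ the degree
$\lambda(\mu)$. Then $v_\lambda(h)$ is the lowest degree occurring in
$h$. This is an algebraic form of the limits along flats in
\cite{KnopAB}. Since $\Omega(h)$ is $W$-stable,
\begin{equation}\label{eq:Winv}
  v_{w\lambda}=v_\lambda\qquad(w\in W).
\end{equation}

\begin{lemma}\label{lem:fold}
  For every $\lambda\in\cN_K$, the valuation $v_\lambda$ lies in
  $\cZ_K$, and $\iota_K(v_\lambda)\in W\lambda$.
\end{lemma}

\begin{proof}
  Let $h_0=f,h_1,\dots,h_s\in K[X]$ be $B$-semiinvariants, and let $h$
  be their product. The minimum defining $v_\lambda(h)$ is attained at
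  a vertex $\mu$. By Proposition~\ref{prop:vertex}, $\mu=n\chi_h$ with
  $n\in N_G(T)$, and the corresponding weight space is spanned by $nh$.
  Thus $nh$ is non-zero on $Z$, and so is its factor $nf$. By
  Lemma~\ref{lem:W}, $n$ induces an element $w\in W$. Now
  $w\chi_{h_i}\in\Omega(h_i)$ gives
  \[
    v_\lambda(h_i)\le\lambda(w\chi_{h_i})\qquad(i=0,\dots,s).
  \]
  The sum of these inequalities is the equality
  $v_\lambda(h)=\lambda(\mu)$, so all of them are equalities. Thus, on
  any finite set of $B$-semiinvariants, $v_\lambda$ is given by
  $w^{-1}\lambda$ for some $w$. Since $W$ is finite, one $w$ serves for
  all of them.
\end{proof}

The estimate for $u$ in the next proof is the one used in
\cite[Lemma~6.1]{KK}.

\begin{lemma}\label{lem:fixed}
  If $v\in\cZ_K$ and $\lambda=\iota_K(v)$, then $v_\lambda=v$.
\end{lemma}

\begin{proof}
  Let $E\subseteq K[X]$ be a simple submodule of highest weight $\chi$,
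  and let $\mu\in\Omega(E)$. Since $\chi\in\Omega(E)$, it suffices to
  show $\lambda(\mu)\ge\lambda(\chi)$. Pick $h\in E_\mu$ with
  $h|_Z\ne0$. The algebra $K[R]=K[X_f]^U$ is generated by finitely many
  functions $f_i/f^r$, where the $f_i\in K[X]$ are $B$-semiinvariants.
  We include $f$ among the $f_i$. Choose $\alpha\in V$ such that $h$
  and all $f_i$ are non-zero at $x_0=\pi(\alpha)$. The
  $d_{x_0}\log f_i$ span the fiber of $C$, so
  $\alpha=\sum c_i\,d_{x_0}\log f_i$ with $c_i\in K$.

  By \eqref{eq:mh}, the $Q$-equivariant map $\varphi=\sum c_im_{f_i}$
  takes its values in a single coset of $\fu$. This coset is $\xi+\fu$,
  where $\xi=\varphi(x_0)=m(\alpha)\in\fz\cap\fl^r$. By
  \eqref{eq:conj}, we can write $\varphi(x)=\Ad(u(x))\xi$ with
  $u(x)\in U$ and $u(x_0)=1$. The coordinates of $u$ are polynomials in
  the functions $\eta f_i/f_i$ with $\eta\in\fg$. So \eqref{eq:eta}
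  gives $v(a\circ u)\ge0$ for all $a\in K[U]$.

  The rational map $x\mapsto u(x)^{-1}x$ is $U$-invariant and
  $L$-equivariant, and it fixes $x_0$. Hence
  $\tilde h(x)=h(u(x)^{-1}x)$ is a $B$-semiinvariant of weight $\mu$.
  In a basis $h_j$ of $E$, it has the form
  $\tilde h=\sum(a_j\circ u)\,h_j$ with $a_j\in K[U]$. Therefore
  $\lambda(\mu)=v(\tilde h)\ge\min_jv(h_j)=\lambda(\chi)$.
\end{proof}

We recall a standard fact.

\begin{lemma}\label{lem:chamber}
  Let $\Gamma$ be a finite orthogonal group of a rational Euclidean
  space which has a polyhedral cone $\cZ$ as a fundamental domain. Then
  $\Gamma$ is generated by the reflections in the facets of $\cZ$, and
  $\cZ$ is a Weyl chamber. In particular, the normals to its facets are
  linearly independent.
\end{lemma}

\begin{proof}
  A boundary point of $\cZ$ lies in some $w\cZ$ with $w\ne1$, and is
  then fixed by $w$. So each facet is fixed by some $w\ne1$, which must
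  be the reflection in it. Let $\Gamma'$ be generated by these
  reflections, and fix an interior point of $\cZ$. In any
  $\Gamma'$-orbit, a point nearest to it lies in $\cZ$. Hence
  $\Gamma'=\Gamma$. No mirror meets the interior of $\cZ$, so $\cZ$ is
  a chamber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{it:2}]
  Every $W$-orbit meets $\cZ_K$ by Lemma~\ref{lem:fold}. It does so
  only once by Lemma~\ref{lem:fixed} and \eqref{eq:Winv}. The two
  lemmas also show that $\lambda\in\cZ_K$ if and only if
  $\iota_K(v_\lambda)=\lambda$. Choose finitely many $B$-semiinvariants
  $h_i\in K[X]$ whose weights generate $\Xi_K$. Then the last condition
  says that $\lambda(\chi_{h_i})\le\lambda(\mu)$ for all $i$ and all
  $\mu\in\Omega(h_i)$. So $\cZ_K$ is a polyhedral cone, and $W=W_K$ by
  Lemma~\ref{lem:chamber}.
\end{proof}

\section{The restricted Weyl group}\label{sec:restricted}

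We return to the field $k$. Since $\res$ is invariant under the
$*$-action, $\cZ_k$ lies in the cone $\cZ_K^\cG$ of Galois invariant
elements of $\cZ_K$. Norms tell us how to recognize it there.

Let $E\subseteq k[X]^N_\mu$ be an $M$-submodule which is simple over
$k$. Let $\chi_E$ be the weight of some $B$-semiinvariant in
$E\otimes K$, and put
\[
  \delta_E=\hat\mu-\chi_E\in\Xi_K\otimes\QQ.
\]
If $v\in\cZ_K^\cG$, the subspaces $\{v\ge c\}$ of $E\otimes K$ are
stable under $M$ and $\cG$. So $v$ has a single value $v(E)$ on the
non-zero elements of $E\otimes K$. A norm $F$ of $E$ of degree $d$ is a
homogeneous polynomial of degree $d$ in elements of $E$. Hence
\begin{equation}\label{eq:defect}
  \delta_E(v)=\tfrac1d\,v(F)-v(E)\ge0.
\end{equation}

\begin{lemma}\label{lem:face}
  An element $v\in\cZ_K^\cG$ lies in $\cZ_k$ if and only if
  $\delta_E(v)=0$ for all $\mu$ and $E$. In particular, $\cZ_k$ is a
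  face of $\cZ_K^\cG$.
\end{lemma}

\begin{proof}
  The condition is necessary since $\res\delta_E=0$. Assume that it
  holds. Let $h\in K[X]$ be a $B$-semiinvariant and $\mu=\res\chi_h$.
  Decompose $k[X]^N_\mu$ into simple modules $E$. A non-zero component
  of $h$ is a $B$-semiinvariant of weight $\chi_h$ in some
  $E\otimes K$. Thus $v(h)=v(E)=\hat\mu(v)$ depends only on
  $\res\chi_h$. This means $v\in\cN_k$, so $v\in\cZ_k$. The last
  assertion follows from \eqref{eq:defect}.
\end{proof}

\begin{proposition}\label{prop:descent}
  If $\lambda\in\cN_k$, then $v_\lambda\in\cZ_k$.
\end{proposition}

\begin{proof}
  An $A$-weight space of a $G$-submodule of $K[X]$ is $M$-stable. By
  Lemma~\ref{lem:compare}, it vanishes on $Z_K$ if and only if it
  vanishes on $Z_k$. Since $\lambda$ factors through $\res$, we may
  therefore compute $v_\lambda(h)$ as the lowest degree of $h$ in
  $K[G\times Z_k]$, where the degree is $\lambda$ applied to the
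  $A$-weight on $Z_k$. This grading is defined over $k$, because $A$ is
  split. Hence $v_\lambda\in\cZ_K^\cG$.

  Let $E$ be as above and $c=v_\lambda(E)$. Write $h_c$ for the
  component of degree $c$ of $h\in E$. As $G\times Z_k$ is $k$-dense,
  it has a $k$-point $y$ such that the linear form
  $\epsilon(h)=h_c(y)$ on $E$ is non-zero. Theorem~\ref{thm:Kempf}
  gives $p\in S^d(E)^M$ with $p(\epsilon)\ne0$. Let $F\in k[X]$ be the
  image of $p$. Its component of degree $dc$ has the value
  $p(\epsilon)$ at $y$. So $F$ is a norm with $v_\lambda(F)=dc$, and
  $\delta_E(v_\lambda)=0$. Now apply Lemma~\ref{lem:face}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{it:3}]
  By Lemma~\ref{lem:fold} and Proposition~\ref{prop:descent}, the
  closed sets $w\cZ_k\cap\cN_k$ with $w\in W_K$ cover $\cN_k$. We
  conclude as in \cite[Thm.~9.6]{KK}. Those sets for which
  $w\cN_k\ne\cN_k$ lie in proper subspaces, so the others already cover
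  $\cN_k$. Thus every $W_k$-orbit meets $\cZ_k$. It does so only once,
  since $\cZ_k\subseteq\cZ_K$. Lemma~\ref{lem:chamber} gives the rest.
\end{proof}

\section{The root system}\label{sec:roots}

By parts \ref{it:1} and \ref{it:2} of the theorem, $\cZ_k$ is defined
in $\cN_k$ by the inequalities $\sigma\le0$ with $\sigma\in\Sigma_k$.
The next lemma shows that none of them is redundant.

\begin{lemma}\label{lem:indep}
  The set $\Sigma_k$ is linearly independent.
\end{lemma}

\begin{proof}
  The $*$-action preserves $\Xi_K$ and $\cZ_K$, so it permutes the
  linearly independent set $\Sigma_K$. Let $\sigma_1,\dots,\sigma_s$
  represent the orbits. The orbit sums are linearly independent. Hence
  so are the restrictions of the $\sigma_i$ to $\cN_K^\cG$, and
  $\cZ_K^\cG$ is defined there by $\sigma_i\le0$. By
  Lemma~\ref{lem:face}, $\cZ_k$ is obtained by turning some of these
  inequalities into equations. The remaining $\sigma_i$ are linearly
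  independent on the span of $\cZ_k$, which is $\cN_k$ by
  part~\ref{it:3}. Their restrictions are the elements of $\Sigma_k$.
\end{proof}

What is left is a lattice argument, essentially that of
\cite[Thm.~10.14]{KK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{it:4}]
  By Lemma~\ref{lem:indep}, $\Sigma_k$ contains exactly one outward
  normal for each facet of the chamber $\cZ_k$, and it is a basis of
  the lattice $\Lambda=\res\ZZ\Sigma_K$. Each $\sigma\in\Sigma_K$ is
  primitive, so its reflection satisfies
  $(1-s_\sigma)\Xi_K\subseteq\ZZ\sigma$. Hence
  $(1-w)\Xi_K\subseteq\ZZ\Sigma_K$ for all $w\in W_K$. Restriction
  gives $(1-w)\Xi_k\subseteq\Lambda$ for all $w\in W_k$. In particular,
  $\Lambda$ is $W_k$-stable, and
  \[
    (1-s_\sigma)\Xi_k\subseteq\Lambda\cap\QQ\sigma=\ZZ\sigma
    \qquad(\sigma\in\Sigma_k).
  \]
  So every element of $\Phi_k$ is primitive in $\Lambda$ and has a
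  coroot which is integral on $\Xi_k$. Thus $\Phi_k$ is a reduced root
  system with Weyl group $W_k$, simple roots $\Sigma_k$, and
  antidominant chamber $\cZ_k$. If $\sigma\in\Sigma_k$ equals $r\tau$
  with $\tau\in\Xi_k$ and $r\in\ZZ_{>0}$, then
  $2/r=\langle\tau,\sigma^\vee\rangle\in\ZZ$, whence $r\le2$.

  Finally, $\Phi_k\subseteq\res\Phi_K\subseteq\Lambda$. A non-zero
  $\beta\in\res\Phi_K$ does not change sign on any chamber of $W_k$,
  because each of them lies in a chamber of $W_K$. So the kernel of
  $\beta$ is a mirror of $W_k$, and $\beta$ is a positive multiple of
  an element of $\Phi_k$. The factor is an integer, since that element
  is primitive in $\Lambda$. Hence the indivisible elements of
  $(\res\Phi_K)\setminus\{0\}$ are exactly those of $\Phi_k$.
\end{proof}

\end{document}
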